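\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Claim}{Claim}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}

\title{Noncompact three-dimensional Type I $\kappa$-solutions\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

This note gives an elementary proof of the theorem of Zhang \cite{Zhang} and Hallgren \cite{Hallgren} that a simply connected noncompact Type I $\kappa$-solution to the Ricci flow in dimension three is a shrinking cylinder. One application of the maximum principle produces a blow-down limit that splits, and triangle comparison carries the splitting back to the original flow. The argument uses no reduced distance or entropy, no three-dimensional soliton theory, and no canonical neighbourhoods or neck stability.

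\medskip

Let us fix the terminology. All manifolds are connected.

\begin{Definition}
A $\kappa$-solution is a complete nonflat Ricci flow $(M^n,g(t))_{t\in(-\infty,0]}$, with bounded curvature at each time, such that $\operatorname{Vol}_{g(t)}B_{g(t)}(x,r)\geq\kappa r^n$ whenever $|\Rm|\leq r^{-2}$ on $B_{g(t)}(x,r)\times[t-r^2,t]$. It is of Type I if $|t||\Rm|$ is bounded on $M\times(-\infty,0)$.
\end{Definition}

In dimension three such a flow has nonnegative sectional curvature \cite{Chen}. The Type I condition then says that, for some constant $C$,
\begin{equation}\label{TypeI}
R\leq\frac{C}{|t|}\quad\text{on }M\times(-\infty,0).
\end{equation}

Here is the result to be proved.

\begin{Theorem}\label{Main}
Every simply connected noncompact three-dimensional Type I $\kappa$-solution is a shrinking round cylinder $\mathbb{S}^2\times\mathbb{R}$.
\end{Theorem}

The proofs of Zhang and Hallgren both rest on Perelman's asymptotic soliton and his structure theory of $\kappa$-solutions \cite{Perelman}, and Zhang's also uses the neck stability theorem of Kleiner and Lott \cite{KL}. The theorem is now a special case of Brendle's classification \cite{Brendle}, and Cheng and Zhang \cite{ChengZhang} have removed the noncollapsing assumption. The closest work to ours is that of Lynch and Royo Abrego \cite{LRA}, who prove a splitting theorem in all dimensions. They show that a blow-down limit splits by combining three results: it is a shrinking soliton, by the monotonicity of the reduced volume \cite{Perelman,Naber}; it is simply connected, by an argument with the soul theorem; and the theorem of Munteanu and Wang \cite{MW} on nonnegatively curved shrinkers applies to it. We replace these by Lemma \ref{Key} below and a remark about $\mathbb{R}P^2$. Our last step, which transfers a line from the limit to the flow by distance distortion and Toponogov's theorem, is their idea, carried out here without asymptotic cones.

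\medskip

Besides Hamilton's compactness theorem \cite{HamiltonCompactness} and comparison geometry, we use two classical facts. The first concerns flows whose Ricci curvature is already degenerate.

\begin{Theorem}[Hamilton]\label{Split}
Let $(X^3,h(t))_{t\in(-\infty,T]}$, where $T\leq0$, be a complete Ricci flow with nonnegative sectional curvature satisfying \eqref{TypeI}. If the Ricci tensor of $h(T)$ has a zero eigenvalue at some point, then the flow is flat or its universal cover is a shrinking round cylinder.
\end{Theorem}

Indeed, by the strong maximum principle (\cite{Hamilton86}; see also \cite[Corollary 4.19]{MT}) the universal cover is the product of a line and a flow on a surface, and a complete Type I ancient flow on a surface is flat or round \cite[Theorem 26.1]{Hamilton95}.

\medskip

The second fact is the distance distortion estimate (\cite[Section 17]{Hamilton95}, \cite[Lemma 8.3]{Perelman}). Write $d_t$ for the distance of $g(t)$. If $\gamma$ is a minimizing unit speed $g(t)$-geodesic and $t<0$, then
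\begin{equation}\label{RicInt}
\int_\gamma\Ric(\gamma',\gamma')\leq\frac{D}{\sqrt{|t|}},\qquad D:=2C+4.
\end{equation}
This follows from \eqref{TypeI} if $\gamma$ has length at most $2\sqrt{|t|}$, and otherwise from the second variation formula, with test fields cut off linearly within distance $\sqrt{|t|}$ of the endpoints. Integrating in time and using $\Ric\geq0$ gives
\begin{equation}\label{Distortion}
d_0\leq d_t\leq d_0+2D\sqrt{|t|}.
\end{equation}

\medskip

The next lemma is the new step. The quantities in its proof come from Hamilton's pinching estimates \cite{Hamilton86}, and the use of a pinching ratio weighted by a power of $|t|$ to find necklike points goes back to Hamilton \cite[Section 24]{Hamilton95} and Chow and Lu \cite[Section 5]{ChowLu}. Those arguments do not say where the points are. We add a barrier, built from the distance function as in the local estimates of \cite{Perelman,Chen}, which keeps the points within distance $O(\sqrt{|t|})$ of a fixed point.

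\begin{Lemma}\label{Key}
Let $(M^3,g(t))_{t\in(-\infty,0]}$ be a complete noncompact Ricci flow with nonnegative sectional curvature satisfying \eqref{TypeI}, and let $p\in M$. Denote by $\sigma$ twice the smallest eigenvalue of $\Ric$. There are a constant $A$ and points $(x_i,t_i)$ with $t_i\leq-i$ such that
\[
d_{t_i}(p,x_i)\leq A\sqrt{|t_i|}\qquad\text{and}\qquad |t_i|\,\sigma(x_i,t_i)\to0.
\]
\end{Lemma}

\begin{proof}
Let $0\leq\lambda\leq\mu\leq\nu$ be the eigenvalues of the curvature operator, normalized so that $R=\lambda+\mu+\nu$. Then $\sigma=\lambda+\mu$. For $t<0$ put
\[
u=\nu-\lambda,\qquad \rho=\frac{d_t(p,\cdot)}{\sqrt{|t|}},\qquad \Phi=\frac{\cosh\rho}{|t|},\qquad L=|t|\,(\partial_t-\Delta-\nu).
\]
By \eqref{TypeI}, each of $u$, $\sigma$ and $\nu$ lies between $0$ and $C/|t|$.

\begin{Claim}
With $B=C+D+5$, we have
\begin{equation}\label{Three}
Lu\leq0,\qquad L\sigma\geq\tfrac12|t|\sigma^2,\qquad L\Phi\geq\left(\tfrac12\rho-B\right)\Phi
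\end{equation}
in the sense of supports. That is, near any $(x,t)$ there are smooth functions $\tilde u\leq u$, $\tilde\sigma\geq\sigma$ and $\tilde\Phi\geq\Phi$ which agree with $u$, $\sigma$ and $\Phi$ at $(x,t)$ and satisfy \eqref{Three} at that point.
\end{Claim}

\begin{proof}[Proof of the Claim]
In Uhlenbeck's moving frame, $(\partial_t-\Delta)\Rm$ is diagonal in any eigenbasis of $\Rm$, with entries $\lambda^2+\mu\nu$, $\mu^2+\lambda\nu$ and $\nu^2+\lambda\mu$; see \cite{Hamilton86}. Extend an orthonormal eigenbasis at $(x,t)$ by parallel transport along radial geodesics, and keep it constant in time in this frame. If $\tilde\lambda,\tilde\mu,\tilde\nu$ are the diagonal entries of $\Rm$ in the extended basis, then $\tilde u:=\tilde\nu-\tilde\lambda\leq u$ and $\tilde\sigma:=\tilde\lambda+\tilde\mu\geq\sigma$. At $(x,t)$,
\[
L\tilde u=-|t|(\nu-\lambda)(\mu-\lambda)\leq0,\qquad L\tilde\sigma=|t|(\lambda^2+\mu^2)\geq\tfrac12|t|\sigma^2.
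\]

Near $(p,t)$ the function $\Phi$ is smooth, and $L\Phi=-(2+|t|\nu)\Phi\geq-B\Phi$ at that point. For $x\neq p$ we use Calabi's trick. Let $\gamma$ be a minimizing $g(t)$-geodesic from $p$ to $x$, with midpoint $o$ and first half $\gamma_1$. The function
\[
\tilde\rho(y,s)=|s|^{-1/2}\big(\operatorname{length}_{g(s)}(\gamma_1)+d_s(o,y)\big)
\]
is smooth near $(x,t)$ and touches $\rho$ from above there. By \eqref{RicInt} and Laplacian comparison, at $(x,t)$ it satisfies
\[
|t|\,\partial_t\tilde\rho\geq\tfrac12\rho-D,\qquad |t|\,\Delta\tilde\rho\leq\frac4\rho,\qquad |t|\,|\nabla\tilde\rho|^2=1.
\]
Hence $\tilde\Phi:=|s|^{-1}\cosh\tilde\rho$ satisfies, at $(x,t)$,
\[
|t|\,L\tilde\Phi\geq\Big(\frac\rho2-D-\frac4\rho\Big)\sinh\rho-C\cosh\rho\geq\Big(\frac\rho2-B\Big)\cosh\rho.
\]
In the last step we used $\sinh\rho\leq\min\{1,\rho\}\cosh\rho$ and $\rho\sinh\rho\geq(\rho-1)\cosh\rho$.
\end{proof}

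Set $A=2B+2$ and fix $i\geq1$. If $u\equiv0$ on $M\times(-\infty,-i]$, then $g(-i)$ has constant curvature. It is then flat, because $M$ is noncompact, and we take $(x_i,t_i)=(p,-i)$. Otherwise put $\varepsilon=1/i$, $\delta=\varepsilon/(C+1)$ and $S=\sigma+\varepsilon\Phi$. Since $\sigma\leq C\Phi$, we have $\delta S\leq\varepsilon\Phi$. Moreover,
\[
\frac{u}{|t|^\delta S}\leq\frac{C}{\varepsilon|t|^\delta\cosh\rho}.
\]
The right-hand side tends to zero as $(x,t)$ leaves every compact subset of $M\times(-\infty,-i]$. So the left-hand side attains a maximum $m>0$ on this set, at a point which we take as $(x_i,t_i)$.

Take the supports given by the Claim at $(x_i,t_i)$, and let $\tilde S=\tilde\sigma+\varepsilon\tilde\Phi$. The smooth function $\tilde u-m|t|^\delta\tilde S$ vanishes at this point and is nonpositive nearby for $t\leq t_i$. Therefore, at $(x_i,t_i)$,
\[
0\leq L\big(\tilde u-m|t|^\delta\tilde S\big)\leq-m|t|^\delta\big(L\tilde S-\delta S\big),
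\]
and so
\[
\tfrac12|t|\sigma^2+\varepsilon\left(\tfrac12\rho-B\right)\Phi\leq L\tilde S\leq\delta S\leq\varepsilon\Phi.
\]
Multiplying by $2|t|$, we obtain
\[
(|t|\sigma)^2\leq\varepsilon\,(A-\rho)\cosh\rho.
\]
This forces $\rho\leq A$, and then $(|t|\sigma)^2\leq i^{-1}A\cosh A$. Both assertions follow.
\end{proof}

\bigskip

It remains to blow down along the times $t_i$.

\begin{proof}[Proof of Theorem \ref{Main}]
Fix $p\in M$ and take $(x_i,t_i)$ from Lemma \ref{Key}. The flows $|t_i|^{-1}g(|t_i|t)$ satisfy \eqref{TypeI} and are $\kappa$-noncollapsed. By Hamilton's compactness theorem, a subsequence, based at $p$, converges smoothly to a complete pointed flow $(X,h(t),q)_{t<0}$. The limit is noncompact, nonnegatively curved and $\kappa$-noncollapsed, and it satisfies \eqref{TypeI}. At time $-1$ the points $x_i$ lie within distance $A$ of the base point, so they subconverge to a point where the Ricci tensor of $h(-1)$ has a zero eigenvalue.

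\begin{Claim}
$(X,h(-1))$ is isometric to $\mathbb{R}^3$ or to a round $\mathbb{S}^2\times\mathbb{R}$. In particular, it contains a line through $q$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Apply Theorem \ref{Split} with $T=-1$. If the flow is flat, then noncollapsing gives it cubic volume growth, so $X=\mathbb{R}^3$. Otherwise $X=(\mathbb{S}^2\times\mathbb{R})/\Gamma$ for a freely acting group $\Gamma$ of isometries. As $X$ is noncompact, no element of $\Gamma$ acts on $\mathbb{R}$ by a nonzero translation, so $\Gamma$ preserves a slice $\mathbb{S}^2\times\{z\}$. If $\Gamma$ were nontrivial, this slice would project to an embedded $\mathbb{R}P^2$ in $X$, and the convergence would give one in $M$. But a closed embedded surface in a simply connected three-manifold is two-sided, and hence orientable.
\end{proof}

For each $j\geq1$, consider the two points of this line at distance $j$ from $q$. By the convergence, we can choose a large $i$ and points $y_j,z_j\in M$ such that, with $r_j=\sqrt{|t_i|}\geq1$,
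\[
d_{t_i}(p,y_j),\ d_{t_i}(p,z_j)\leq(j+1)r_j,\qquad d_{t_i}(y_j,z_j)\geq(2j-1)r_j.
\]
Then \eqref{Distortion} gives
\[
d_0(p,y_j),\ d_0(p,z_j)\leq(j+1)r_j,\qquad d_0(y_j,z_j)\geq(2j-1-2D)r_j.
\]
By the triangle inequality, these three $g(0)$-distances, divided by $jr_j$, tend to $1$, $1$ and $2$. Thus $y_j$ and $z_j$ go to infinity, and the Euclidean comparison angle $\theta_j$ at $p$ of the triangle $y_jpz_j$ tends to $\pi$.

Let $\alpha_j$ and $\beta_j$ be minimizing unit speed $g(0)$-geodesics from $p$ to $y_j$ and $z_j$. By Toponogov's theorem, the comparison angle does not decrease when these two sides are shortened. So for each $s>0$ and all large $j$,
\[
d_0\big(\alpha_j(s),\beta_j(s)\big)\geq2s\sin(\theta_j/2).
\]
Along a subsequence, $\alpha_j$ and $\beta_j$ converge to rays $\alpha$ and $\beta$ with $d_0(\alpha(s),\beta(s))=2s$ for all $s$. These rays form a line. By the splitting theorem, the Ricci tensor of $g(0)$ vanishes in its direction. Since $(M,g(t))$ is nonflat and simply connected, Theorem \ref{Split} with $T=0$ shows that it is a shrinking round cylinder.
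\end{proof}

\end{document}
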